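\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}

\title[Brownian approximation of ergodic sums over rotations]{Brownian approximation with logarithmic error for ergodic sums over rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11A55, 37E10, 60F17; Secondary: 37C83.}
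\keywords{rotation, bounded variation, almost sure invariance principle, Koml\'os--Major--Tusn\'ady approximation, periodic rectangular billiard}

\begin{document}

\begin{abstract}
Let $\alpha$ be any irrational number, $(q_{t_k})$ any subsequence of its denominators and $L_n=q_{t_1}+\dots+q_{t_n}$. For every centered function $\varphi$ of bounded variation on the circle, we couple the ergodic sums $\varphi_{L_n}(x)=\sum_{j<L_n}\varphi(x+j\alpha)$ with a Wiener process $\zeta$ so that $\varphi_{L_n}=\zeta(\sigma_n^2)+O(\log(2+\sigma_n))$ almost surely, where $\sigma_n=\|\varphi_{L_n}\|_2$. There is no $\alpha$ for which the logarithm can be improved. This removes the hypotheses on $\alpha$, on $(t_k)$ and on the variance from the invariance principle of Conze, Isola and Le Borgne, in which the clock is random and the error is $o(n^{1/2-\lambda})$. A vector version is applied to the billiard with periodic rectangular obstacles.
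\end{abstract}

\maketitle

\tableofcontents

\section*{\bf Introduction}

An irrational rotation $x\mapsto x+\alpha$ has no mixing, and the ergodic sums $\varphi_L(x)=\sum_{j=0}^{L-1}\varphi(x+j\alpha)$ of a centered function of bounded variation (BV) come back to a bounded range whenever $L$ is a denominator $q_k$ of $\alpha$. Gaussian fluctuations can therefore appear only along well chosen times. Huveneers \cite{Hu09} found such times, for every $\alpha$, when $\varphi=1_{[0,\frac12[}-1_{[\frac12,1[}$.

Conze, Isola and Le Borgne \cite[Theorem 2.1]{CIL} obtained an almost sure invariance principle (ASIP) along the times $L_n=q_{t_1}+\dots+q_{t_n}$. They assume that the partial quotients satisfy $a_{t_k+1}\ge k^\beta$ with $\beta>1$, and they impose a condition which makes the variance $\sigma_n^2=\|\varphi_{L_n}\|_2^2$ of order $n$. By comparison with a lacunary series, and an extension of a theorem of Berkes and Philipp \cite{BePh79a}, they get
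$$\varphi_{L_n}=\zeta(\tau_n)+o(n^{\frac12-\lambda})\quad\text{a.s.},$$
where $\zeta$ is a Wiener process, $\lambda>0$ and the $\tau_n$ are random times equivalent to $\sigma_n^2$. They leave open the vector case, which is the one relevant to the billiard. Later, Conze and Le Borgne \cite{CoLe} proved a central limit theorem (CLT) with a rate along a set of times of density one, when $a_n=O(n^p)$, $p<\frac18$, under a condition on the Fourier coefficients of $\varphi$. That theorem concerns the distribution at a single time.

For sums of independent variables with exponential moments, the best error in the ASIP is logarithmic (Koml\'os, Major and Tusn\'ady \cite{KMT}, Sakhanenko \cite{Sa84}). Under dependence, this rate was reached by Merlev\`ede and Rio \cite{MeRi15} for geometrically ergodic Markov chains; see also \cite{BLW14, CDKM, LiWu} for other stationary processes. The general setting closest to ours is that of Dolgopyat and Hafouta \cite{DoHa}, who obtain the error $o(\sigma_n^{1/2+\varepsilon})$ for sequences of expanding maps with no assumption on the rate of growth of the variance.

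We show here that the logarithmic rate holds, with the deterministic clock $\sigma_n^2$, for every irrational rotation, every centered BV function and every sequence $(t_k)$.

Section \ref{secMart} reduces the ergodic sums to a martingale with an exponential loss of memory, with constants independent of $\alpha$. The main result, Theorem \ref{main}, is proved in Section \ref{secASIP}. There we also show that the rate is optimal, decide when the variance tends to infinity, and treat step functions and the periodic billiard. Three probabilistic lemmas, which do not involve the rotation, are proved in the appendix.

\vskip 5mm
{\bf Preliminaries}

Let $\alpha=[0;a_1,a_2,\dots]$ be irrational, with convergents $p_k/q_k$, $q_0=1$. We write $Tx=x+\alpha$ on $\T=\R/\Z$, $\mu$ for the Lebesgue measure and $\|u\|$ for the distance from $u\in\R$ to $\Z$. We use the classical inequalities
\begin{equation}\label{cf}
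q_{k+2}\ge 2q_k,\qquad |q_k\alpha-p_k|\le \frac1{q_{k+1}},\qquad \|j\alpha\|\ge\frac1{2q_k}\ \ (1\le j<q_k).
\end{equation}
BV functions are taken right continuous and may have values in $\R^d$, with the Euclidean norm. Their variation around the circle is denoted by $V$. We have $\|g(\cdot+h)-g\|_1\le V(g)\|h\|$ and, for every denominator $q$, the Denjoy--Koksma inequality
\begin{equation}\label{DK}
\sup_x\Big|\sum_{j=0}^{q-1}g(T^jx)-q\,\mu(g)\Big|\le V(g).
\end{equation}

On $(\R^d)^m$ let $|y|_\infty=\max_j|y_j|$. A {\it test function} is a function with values in $[0,1]$ which is 1-Lipschitz for this norm. If $|\E F(Y)-\E F(Y')|\le\varepsilon$ for all test functions $F$, then, by the Kantorovich--Rubinstein theorem, $Y$ and $Y'$ can be coupled with $\PP(|Y-Y'|_\infty>1)\le\varepsilon$. Couplings with a common marginal will be glued without comment. See \cite{Vi09} for both facts. The positive constants $c,C$ may change at each occurrence.

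\vskip 3mm
{\it Notation}

Let $\varphi:\T\to\R^d$ be a centered BV function. We extend $\varphi_L$ to $L\in\Z$ by the relation $\varphi_{L+L'}=\varphi_L+\varphi_{L'}\circ T^L$. Given integers $0\le t_1<t_2<\dots$ and {\it digits} $b_k\in\Z$, we put
\begin{equation}\label{notation}
L_n=\sum_{k=1}^n b_kq_{t_k},\quad S_n=\varphi_{L_n},\quad \sigma_n=\|S_n\|_2,\quad H_n=V(\varphi)\max_{k\le n}|b_k|.
\end{equation}
We exclude the trivial cases where $\varphi$ or all the digits vanish. The times of \cite{CIL} correspond to $b_k=1$. By the Ostrowski expansion, every positive integer is of the form $L_n$ with $0\le b_k\le a_{t_k+1}$. By \eqref{DK}, the increments $X_k=S_k-S_{k-1}$ satisfy $\|X_k\|_\infty\le H_k$.

\vskip 3mm
{\it The result and the method}

For $d=1$ and bounded digits, we are going to prove that
$$S_n=\zeta(\sigma_n^2)+O(\log(2+\sigma_n))\quad\text{a.s.}$$
This comes from an exponential inequality with an absolute constant, valid for all digits, which has the same form as Sakhanenko's inequality for independent variables.

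We do not approximate $\varphi_{q_k}$ by a periodic function, since this needs $a_{k+1}$ to be large. We use only the fact that $\varphi_{q_k}$ is almost invariant under $T$ in $L^1$. This gives a martingale whose characteristic functions almost factorize at low frequencies. After a small Gaussian noise has been added, the high frequencies become invisible, and blocks of logarithmic variance can be replaced one by one by independent smooth variables. These are then carried to Gaussian variables by a flow.

Several ingredients are borrowed. The martingale approximation and the dichotomy for the variance follow the pattern of Gordin \cite{Gor69} and of Conze and Raugi \cite{CoRa07}. Lemma \ref{factor} is a sequential Perron--Frobenius theorem in the manner of \cite{HaKi18, DoHa}. Decoupling by characteristic functions and smoothing is the idea of Gou\"ezel \cite{Go10}, whose method was suggested in \cite{CIL} for the vector case. The flow attached to a Stein kernel is that of Ledoux, Nourdin and Peccati \cite{LNP15}; we modify it by a dyadic decomposition inspired by \cite{KMT}. Stein kernels were brought into strong approximation by Chatterjee \cite{Ch12}, and a different Gaussian transport is used by Li and Wu \cite{LiWu}.

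\section{\bf Variance and martingale approximation of the ergodic sums}\label{secMart}

Throughout this section we assume that
\begin{equation}\label{normal}
t_k=k-1\quad\text{and}\quad V(\varphi)\sup_k|b_k|\le1.
\end{equation}
For bounded digits, this is achieved by inserting zero digits and rescaling $\varphi$. The constants depend only on $d$. We set $\rho=2^{-1/4}$.

\subsection{\bf Decorrelation}

\

For a function $f$ on $\T$ with complex or vector values, let
$$[f]=\|f\circ T-f\|_1,\qquad \|f\|_{(n)}=\|f\|_\infty+q_n[f].$$
The norms $\|\cdot\|_{(n)}$ are submultiplicative and non-decreasing in $n$. The function $X_k\circ T-X_k$ is a translate of $\varphi\circ T^{b_kq_{k-1}}-\varphi$. Hence
\begin{equation}\label{Xk}
\|X_k\|_\infty\le1,\qquad V(X_k)\le q_{k-1},\qquad [X_k]\le 1/q_k.
\end{equation}

\begin{lem}\label{decor}
If $g$ is a real BV function, $f$ is integrable and $q$ is a denominator, then
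$$|\mu(gf)-\mu(g)\mu(f)|\le \frac{V(g)}q\,\|f\|_1+\big(q\|g\|_1+V(g)\big)\,[f].$$
\end{lem}
\begin{proof}
For $0\le j<q$ we have
$$\mu(g\cdot f\circ T^j)-\mu(gf)=\mu\Big((f\circ T-f)\sum_{i<j}g\circ T^{-i}\Big).$$
The sum is bounded by $q\|g\|_1+V(g)$, by \eqref{DK} applied to $|g|$. By \eqref{DK} again, the average over $j$ of $\mu(g\cdot f\circ T^j)=\mu(g\circ T^{-j}\cdot f)$ is within $V(g)\|f\|_1/q$ of $\mu(g)\mu(f)$.
\end{proof}

For $k<l$, take for $g$ a coordinate of $X_k$, $f=X_l$ and $q=q_{\lfloor(k+l)/2\rfloor}$. With \eqref{cf} and \eqref{Xk}, this gives
\begin{equation}\label{cov}
\|\Cov(X_k,X_l)\|\le C\rho^{l-k},
\end{equation}
and therefore, for $m\le n$,
\begin{equation}\label{add}
\Cov S_n=\Cov S_m+\Cov(S_n-S_m)+O(1).
\end{equation}

Let $\cP_n$ be the partition of $\T$ into half-open arcs by the points $j\alpha$, $0\le j<q_n$, and let $E_n$ be the corresponding conditional expectation. These partitions are nested, and $E_0=\mu$. The points $j\alpha$ lie within $1/q_n$ of the points $jp_n/q_n$, all on the same side. Together with \eqref{cf}, this shows that the atoms have length between $1/(2q_n)$ and $2/q_n$.

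The rotation sends an atom onto an atom, unless this atom has $(q_n-1)\alpha$ as an endpoint or contains $-\alpha$. The union $\Omega_n$ of these exceptional atoms, of which there are at most three, satisfies
\begin{equation}\label{commute}
\mu(\Omega_n)\le 6/q_n,\qquad (E_nf)\circ T=E_n(f\circ T)\ \text{ outside }\Omega_n.
\end{equation}

\begin{lem}\label{mix}
For $m\le n$, we have $\|E_mf-\mu(f)\|_{(m)}\le C\rho^{n-m}\|f\|_{(n)}$.
\end{lem}
\begin{proof}
We may assume that $f$ is centered. Apply Lemma \ref{decor} with $g=1_A/\mu(A)$, $A\in\cP_m$, and $q=q_{\lfloor(m+n)/2\rfloor}$. As $V(g)\le4q_m$, we get
$$\|E_mf\|_\infty\le \frac{4q_m}q\|f\|_\infty+5q[f]\le C\rho^{n-m}\|f\|_{(n)}.$$
Moreover $q_m[E_mf]\le q_m[f]+12\|E_mf\|_\infty$ by \eqref{commute}.
\end{proof}

\subsection{\bf Approximation by a martingale}

\begin{prop}\label{mart}
There is a martingale $(M_n)$ for $(\cP_n)$, with $M_0=0$ and differences $D_n=M_n-M_{n-1}$, such that
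$$\|S_n-M_n\|_{(n)}\le C,\qquad \|D_n\|_{(n-1)}\le C,\qquad \|\Cov S_n-\Cov M_n\|\le C.$$
\end{prop}
\begin{proof}
By \eqref{Xk} and Lemma \ref{mix}, $\sum_{k>n}\|E_nX_k\|_{(n)}\le C$. So
$$M_n=\lim_{N\to\infty}E_nS_N=E_nS_n+\sum_{k>n}E_nX_k$$
is a well defined martingale. For the first inequality it remains to bound $Y=S_n-E_nS_n$.

Let $B=\sup_k|b_k|$, so that $|L_n|\le4Bq_n$, and let $A\in\cP_n$. By \eqref{DK}, $q_n$ consecutive arcs $T^jA$ cover a given point at most $q_n\mu(A)+2\le4$ times. The oscillation of $S_n$ on $A$ is at most the sum of the variations of $\varphi$ on $|L_n|$ consecutive arcs $T^jA$, hence at most $16BV(\varphi)$. Thus $\|Y\|_\infty\le16$. Outside $\Omega_n$ we have $Y\circ T-Y=g-E_ng$, where $g=\varphi\circ T^{L_n}-\varphi$, and $\|g-E_ng\|_1\le2V(g)/q_n\le 4/q_n$. Thus $[Y]\le C/q_n$.

Put $R_n=S_n-M_n$. The second inequality follows from $D_n=X_n-R_n+R_{n-1}$. For the third one, $\Cov R_n$ is bounded, and so is $\Cov(M_n,R_n)=\sum_{k\le n}\Cov(D_k,E_kR_n)$, since $\|E_kR_n\|_\infty\le C\rho^{n-k}$ by Lemma \ref{mix}.
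\end{proof}

We write $\Gamma_n=\Cov M_n$ and $s_n=\tr\Gamma_n$. The sequence $(s_n)$ is non-decreasing, has bounded increments, and $s_n=\sigma_n^2+O(1)$. Since $\sum_{k>n}[D_k]\le C/q_n$, we also have, for every test function $F$, all vectors $y_j$ and all indices $k_j\ge n$,
\begin{equation}\label{future}
\big\|F\big((y_j+M_{k_j}-M_n)_j\big)\big\|_{(n)}\le C.
\end{equation}

\begin{lem}\label{expo}
There is $\delta_0>0$ such that, for $m\le n$,
$$\mu\Big(\exp\big(\delta_0\max_{m\le k\le n}|M_k-M_m|\big)\Big)\le2^{1+s_n-s_m}.$$
\end{lem}
\begin{proof}
Cut $[m,n]$ into at most $1+s_n-s_m$ intervals on each of which $(s_k)$ increases by at most $C$. Let $[m',n']$ be one of them. Lemma \ref{mix}, applied to the functions $|D_l|^2$, gives
$$E_k|M_{n'}-M_k|^2\le s_{n'}-s_k+C\le C'\qquad(m'\le k\le n').$$
By Doob's inequality, there is a constant $K\ge\sup_l\|D_l\|_\infty$ such that, given $\cP_k$, the martingale moves away from $M_k$ by more than $K$ during $[k,n']$ with probability at most $\frac12$. Apply this at the successive times when such a move is completed. Given $\cP_{m'}$, the variable $M^*=\max_{m'\le k\le n'}|M_k-M_{m'}|$ then exceeds $2Kr$ with probability at most $2^{-r}$. So $E_{m'}e^{\delta_0M^*}\le2$ for a small $\delta_0$, and we conclude by successive conditioning.
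\end{proof}

\subsection{\bf Characteristic functions at low frequencies}

\

On $\C^d$, $z\cdot z'$ denotes the bilinear product.

\begin{lem}\label{factor}
There is $\delta>0$ with the following properties.

a) For $m\le n$ and $z\in\C^d$, $|z|<\delta$, we have $\mu(e^{z\cdot(M_n-M_m)})=e^{\Lambda_{m,n}(z)}$, where $\Lambda_{m,n}$ is holomorphic, vanishes at $0$, and $|\Lambda_{m,n}|\le2(1+s_n-s_m)$.

b) Let $k_0\le k_1\le k_2\le k_3$, $\ell=\min(k_1-k_0,\,k_3-k_2)$ and
\begin{equation}\label{defpsi}
\psi=\Lambda_{k_0,k_3}-\Lambda_{k_0,k_1}-\Lambda_{k_2,k_3}.
\end{equation}
For $t\in\R^d$, $|t|<\delta$, and $f$ bounded, we have, uniformly on $\T$,
\begin{multline*}
E_{k_0}\big(e^{it\cdot(M_{k_3}-M_{k_0})}f\big)\\
=E_{k_0}\big(e^{it\cdot(M_{k_1}-M_{k_0})}\big)\;e^{\psi(it)}\;\mu\big(e^{it\cdot(M_{k_3}-M_{k_2})}f\big)+O\big(e^{-c\ell}\|f\|_{(k_3)}\big).
\end{multline*}
\end{lem}
\begin{proof}
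On the complex $\cP_n$-measurable functions, consider the norm
$$|f|_n=|\mu(f)|+\max_{m\le n}\rho^{m-n}\|E_mf-\mu(f)\|_{(m)}.$$
By Lemma \ref{mix}, $\|f\|_{(n)}\le|f|_n\le C\|f\|_{(n)}$. For centered $u$ we have $|E_{n-1}u|_{n-1}\le\rho|u|_n$. Put $\mathcal L_nf=E_{n-1}(e^{z\cdot D_n}f)$. For $|z|\le1$ we have $\|e^{z\cdot D_n}-1\|_{(n-1)}\le C|z|$, hence $|\mathcal L_nf-E_{n-1}f|_{n-1}\le C|z|\,|f|_n$.

On the ball $\mathcal U_n=\{u:\mu(u)=0,\ |u|_n\le1\}$ define, for small $z$,
$$\lambda_n(u)=\log\mu(\mathcal L_n(1+u)),\qquad \mathcal G_n(u)=e^{-\lambda_n(u)}\mathcal L_n(1+u)-1.$$
The maps $\lambda_n$ and $\mathcal G_n-E_{n-1}$ are bounded by $C|z|$ and $C|z|$-Lipschitz on $\mathcal U_n$. So there is $\delta\le\delta_0/2$ such that, for $|z|<2\delta$, $\mathcal G_n$ maps $\mathcal U_n$ into $\mathcal U_{n-1}$ and contracts distances by the factor $(1+\rho)/2$. Call $u_n=u$, $u_{k-1}=\mathcal G_k(u_k)$ the orbit of $u\in\mathcal U_n$ from time $n$. By induction,
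\begin{equation}\label{orbit}
E_m\big(e^{z\cdot(M_n-M_m)}(1+u)\big)=\exp\Big(\sum_{m<k\le n}\lambda_k(u_k)\Big)\,(1+u_m).
\end{equation}

a) Let $\Lambda_{m,n}(z)$ be the sum in \eqref{orbit} for $u=0$. It is holomorphic for $|z|<2\delta$ and vanishes at $0$. Its real part is at most $1+s_n-s_m$, by Lemma \ref{expo}. The Borel--Carath\'eodory inequality on each complex line through $0$ gives the bound.

b) Take $z=it$. Replacing $f$ by $E_{k_3}f$ and using linearity, we may assume that $f=1+u$ with $u\in\mathcal U_{k_3}$. Let $(u_k)$ and $(u'_k)$ be the orbits of $u$ and of $0$ from time $k_3$, and let $(u_k'')$ be the orbit of $0$ from time $k_1$. By \eqref{orbit}, the left side is $w\,(1+u_{k_0})$, where $w$ is its integral, so that $|w|\le2$. The main term on the right is
$$w\,\exp\Big(\sum_{k_0<k\le k_2}\big(\lambda_k(u'_k)-\lambda_k(u_k)\big)\Big)\,(1+u''_{k_0}).$$
By contraction, the sum and $|u''_{k_0}-u_{k_0}|_{k_0}$ are both $O(e^{-c\ell})$.
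\end{proof}

The function $\Lambda_{m,n}$ is real at real points. At $0$ its gradient vanishes and its Hessian is $\Gamma_n-\Gamma_m$. So the Hessian of \eqref{defpsi} at $0$ is $\Gamma_{k_2}-\Gamma_{k_1}$.

\section{\bf ASIP for rotations}\label{secASIP}

\subsection{\bf ASIP with logarithmic error along subsequences}

\

We return to the general notation \eqref{notation}. The sequence $(S_n)$ is viewed as a process on $(\T,\mu)$.

\begin{thm}\label{main}
Let $\alpha$ be irrational, let $\varphi$ be a real centered BV function, and let $(t_k)$ and $(b_k)$ be arbitrary.

1) For every $N$ with $H_N>0$, the process $(S_n)_{n\le N}$ can be coupled with a standard Wiener process $\zeta$ so that, with an absolute constant $c>0$,
$$\E\exp\Big(\frac c{H_N}\max_{n\le N}|S_n-\zeta(\sigma_n^2)|\Big)\le2+\frac{\sigma_N}{H_N}.$$

2) If the digits are bounded, $(S_n)_{n\ge1}$ can be coupled with $\zeta$ so that
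$$S_n=\zeta(\sigma_n^2)+O(\log(2+\sigma_n))\quad\text{a.s.}$$
For arbitrary digits, the same holds with the error $O(H_n\log(2+n))$.
\end{thm}

For bounded digits, the CLT and the law of the iterated logarithm follow as soon as $\sigma_n\to\infty$. For large digits the error may exceed $\sigma_n$. This cannot be avoided, since the limit laws need not be Gaussian \cite{CoLe}.

For $\varphi$ with values in $\R^d$, we ask that the variance grow at comparable speeds in all directions: for some $\kappa\in\,]0,1]$, all $0\le m<n$ and all unit vectors $u$,
\begin{equation}\label{balance}
\|u\cdot(S_n-S_m)\|_2^2\ge\kappa\,\|S_n-S_m\|_2^2-\kappa^{-1}H_n^2.
\end{equation}
When $d=1$ this always holds, with $\kappa=1$. When $d\ge2$ it is a real restriction, which we have not been able to remove. By a {\it Gaussian walk} we mean a sequence $(G_n)$ with $G_0=0$ and independent centered Gaussian increments.

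\begin{thm}\label{vect}
Let $\varphi:\T\to\R^d$ be a centered BV function such that \eqref{balance} holds. Put $e_n=\log(2+\sigma_n)$ if the digits are bounded, and $e_n=H_n\log(2+n)$ otherwise. Then $(S_n)$ can be coupled with a Gaussian walk $(G_n)$ so that
$$S_n=G_n+O(e_n)\ \text{ a.s.},\qquad \Cov G_n=\Cov S_n+O(H_ne_n).$$
\end{thm}

Both theorems rest on the next proposition.

\begin{prop}\label{finite}
Let $H\ge H_N>0$. Assume \eqref{balance} for $m<n\le N$, with $H$ in place of $H_n$. Then $(S_n)_{n\le N}$ can be coupled with a Gaussian walk such that $\|\Cov G_n-\Cov S_n\|\le CH^2$ and
$$\E\exp\Big(\frac cH\max_{n\le N}|S_n-G_n|\Big)\le2+\frac{\sigma_N}H.$$
The constants depend only on $d$ and $\kappa$.
\end{prop}

\begin{proof}
We may assume that $H=1$, that $b_k=0$ for $k>N$ and that \eqref{normal} holds. Let $(G_n)$ be a Gaussian walk with $\Cov G_n=\Gamma_n$, and let $\sigma=2+\sqrt{s_N}$. We will show that, for each $v$ larger than a constant, there is a coupling for which
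\begin{equation}\label{levelv}
\PP\Big(\max_{n\le N}|M_n-G_n|>Cv\Big)\le C\sigma^Ce^{-cv}.
\end{equation}
This is enough. Indeed, on taking for $v$ a large multiple of $u$, we obtain the hypothesis of Lemma \ref{single}. That lemma and Proposition \ref{mart} give the required inequality with $C(2+\sigma_N)$ on the right. By Jensen's inequality, the factor $C$ disappears when $c$ is decreased.

\vskip 2mm
{\it Step 1: blocks.} By \eqref{balance} and Proposition \ref{mart},
$$\Gamma_n-\Gamma_m\ge\Big(\frac\kappa4(s_n-s_m)-C\Big)\Id\qquad(m\le n\le N).$$
Put $n_{-1}=n_0=0$. As long as it exists, let $n_i$ be the first $n\le N$ such that $s_n-s_{n_{i-1}}\ge12v/\kappa$. For $i\ge1$ we then have
\begin{equation}\label{blocks}
s_{n_i}-s_{n_{i-1}}\le Cv,\qquad \Gamma_{n_i}-\Gamma_{n_{i-1}}\ge2v\,\Id,\qquad n_i-n_{i-1}\ge cv.
\end{equation}
Let $m$ now be the largest integer for which $n_{3m}$ exists. Then $m\le s_N$ and $s_N-s_{n_{3m}}\le Cv$. Put $\xi_i=M_{n_i}-M_{n_{i-1}}$, so that $\xi_0=0$. The $j$-th block, for $1\le j\le m$, is $\xi_{3j-2}+\xi_{3j-1}+\xi_{3j}$. (If $m=0$, only the last paragraph of the proof is needed.)

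Let $\psi_j$ be the function \eqref{defpsi} for the indices $n_{3j-3},\dots,n_{3j}$. By Lemma \ref{factor} and \eqref{blocks}, the functions
$$\psi_j(z)-\frac v2\,z\cdot z\qquad\text{and}\qquad \widetilde\psi_j=\psi_j+\Lambda_{n_{3j-4},\,n_{3j-2}}$$
belong to the class $\cA(v)$ of the appendix, with parameters depending only on $d$ and $\kappa$. Let $\omega_j$ and $\widetilde\omega_j$ be the random vectors that Lemma \ref{smooth} attaches to them, and let $\delta_1$ be the constant of that lemma. Take also points $x_0,\dots,x_m$ with law $\mu$, and vectors $W_0,\dots,W_m$, $U_0,\dots,U_m$ with law $\cN(0,v\,\Id)$. All these variables are independent. We have
\begin{equation}\label{charmid}
\E\, e^{it\cdot(\omega_j+W_j)}=e^{\psi_j(it)}+O(e^{-cv})\qquad(|t|\le\delta_1).
\end{equation}

\vskip 2mm
{\it Step 2: replacement of the blocks.} For $0\le r\le m$, define $Y^r=(Y^r_j)_{0\le j\le m}$ by $Y_j^r=W_0+U_j+\sum_{l=1}^j\beta_l^r$, where
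$$\beta_l^r=\begin{cases}\xi_{3l-2}(x_{l-1})+\omega_l+W_l+\xi_{3l}(x_l)&\text{if }l\le r,\\ (\xi_{3l-2}+\xi_{3l-1}+\xi_{3l})(x_r)&\text{if }l>r.\end{cases}$$
In particular $Y_j^0=M_{n_{3j}}(x_0)+W_0+U_j$. We claim that, for every test function $F$ and $1\le r\le m$,
\begin{equation}\label{swap}
|\E F(Y^{r-1})-\E F(Y^r)|\le Ce^{-cv}.
\end{equation}

The vectors $P=\frac12(W_{r-1}+U_{r-1})$ and $Q=\frac12(W_{r-1}-U_{r-1})$ are independent, with law $\cN(0,\frac v2\Id)$. In both $Y^{r-1}$ and $Y^r$, the coordinate $r-1$ contains $2P$, the later ones contain $P+Q$, and the earlier ones contain neither $P$ nor $Q$. Hence $Q$ acts as an independent noise added to the $r$-th block alone.

Write $(k_0,\dots,k_3)=(n_{3r-3},\dots,n_{3r})$. We condition on $P$, on the $U_j$ with $j\ne r-1$, on the $\omega_j$ with $j<r$, on the $x_j,W_j$ with $j<r-1$, and on the atom $A\in\cP_{k_0}$ which contains $x_{r-1}$. This fixes the coordinates of index less than $r$. Let $f_y(x)$ be the value taken by $F$ when the $r$-th block plus $Q$ equals $y$ and the later blocks are evaluated at $x$. By \eqref{future}, $\|f_y\|_{(k_3)}\le C$.

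By Fourier inversion of the density of $Q$, the conditional expectations of $F(Y^{r-1})$ and $F(Y^r)$ both have the form
$$\int_{\R^d}\Big((2\pi)^{-d}\int_{\R^d}e^{-it\cdot y-v|t|^2/4}\,\Theta(t,y)\,dt\Big)dy,$$
where $\Theta(t,y)$ is the value on $A$ of, respectively,
\begin{gather*}
E_{k_0}\big(e^{it\cdot(M_{k_3}-M_{k_0})}f_y\big),\\
E_{k_0}\big(e^{it\cdot(M_{k_1}-M_{k_0})}\big)\ \E\, e^{it\cdot(\omega_r+W_r)}\ \mu\big(e^{it\cdot(M_{k_3}-M_{k_2})}f_y\big).
\end{gather*}
These two quantities are bounded by $1$. For $|t|\le\delta_1$ they differ by $O(e^{-cv})$, by Lemma \ref{factor}, \eqref{blocks} and \eqref{charmid}. So the inner integrals differ by $O(e^{-cv})$ uniformly in $y$, and the region $|y|\le v^2$ contributes $O(v^{2d}e^{-cv})$ to the difference. In each expectation, the region $|y|>v^2$ contributes at most the conditional probability that the $r$-th block plus $Q$ falls in it. The mean of this probability is $O(e^{-cv})$, by Lemma \ref{expo} and because $|\omega_r|\le v$. This proves \eqref{swap}.

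Consequently, $Y^0$ and $Y^m$ can be coupled so that $|Y^0-Y^m|_\infty\le1$ outside an event of probability at most $Cme^{-cv}$.

\vskip 2mm
{\it Step 3: independent summands.} We have
$$Y_j^m=W_0+U_j+\xi_{3j}(x_j)+\sum_{l=1}^j\eta_l,\quad\text{where}\quad \eta_l=(\xi_{3l-3}+\xi_{3l-2})(x_{l-1})+\omega_l+W_l.$$
The $\eta_l$ are independent. The characteristic function of $\eta_l$ is bounded by $e^{-v|t|^2/2}$ and equals $e^{\widetilde\psi_l(it)}+O(e^{-cv})$ for $|t|\le\delta_1$. By Fourier inversion and Lemma \ref{smooth} a), the density of $\widetilde\omega_l$ exceeds that of $\eta_l$ by at most $Ce^{-cv}$. As $|\widetilde\omega_l|\le v$, the two laws are at total variation distance $O(v^de^{-cv})$. So we can arrange that $\eta_l=\widetilde\omega_l$ for all $l$, outside an event of probability at most $Cme^{-cv}$.

The Hessian of $\widetilde\psi_l$ at $0$ is $\Gamma_{n_{3l-1}}-\Gamma_{n_{3l-4}}$. Lemma \ref{flow} therefore gives a coupling for which
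$$\PP\Big(\max_{j\le m}\Big|\sum_{l\le j}\widetilde\omega_l-G_{n_{3j-1}}\Big|>4v\Big)\le Cm^Ce^{-cv}.$$

We glue these couplings. It remains to bound the terms $W_0$, $U_j$ and $\xi_{3j}(x_j)$ which occur in $Y^0$ and $Y^m$, and the oscillations of $M$ and $G$ on the intervals $[n_{3j-3},n_{3j}]$ and $[n_{3m},N]$. Each of these $O(m+1)$ quantities exceeds $Cv$ with probability at most $e^{-v}$, by Lemma \ref{expo} for $M$ and by L\'evy's inequality and Gaussian tails for the others. This proves \eqref{levelv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vect}]
We join couplings on successive intervals, in the manner of \cite{BePh79b}. Here the constants may depend on all the data. Insert zero digits so that $t_k=k-1$. If the digits are bounded, put $\ell_n=\log(3+\max_{k\le n}\sigma_k)$, which is $O(\log(2+\sigma_n))$ by Proposition \ref{mart}. Otherwise put $\ell_n=\log(3+\nu_n)$, where $\nu_n$ is the number of non-zero digits among $b_1,\dots,b_n$. It suffices to prove the theorem with $e_n=H_n\ell_n$.

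If this sequence is bounded, so are the digits and $(\sigma_n)$. The martingale $(M_n)$ and a Gaussian walk with the same covariances then converge a.s., and any coupling will do.

Otherwise, discard the initial indices with $H_n=0$, for which $S_n=0$. Let $J_i=\,]m_{i-1},m_i]$, $i\ge1$, be the successive non-empty sets of the form $\{n:2^p\le e_n<2^{p+1}\}$, $p\in\Z$. Put $h_i=H_{m_i}$ and $l_i=\ell_{m_i}$. For $n\in J_i$,
\begin{equation}\label{epochs}
h_i\le2H_n,\qquad \sum_{j\le i}h_jl_j\le4e_n,\qquad \sigma_n\le Ch_ie^{l_i}.
\end{equation}
Moreover $\sum_ie^{-2l_i}<\infty$. Indeed $l_i\ge c2^i$ for bounded digits. In the other case each $J_i$ starts with a non-zero digit, so that $l_i\ge\log i$.

The sums $S^i_n=(S_n-S_{m_{i-1}})/h_i$, $n\in J_i$, are those of the function $h_i^{-1}\varphi\circ T^{L_{m_{i-1}}}$ for the digits $b_k1_{J_i}(k)$. By Proposition \ref{finite}, they can be coupled with a Gaussian walk $G^i$ started at time $m_{i-1}$, so that $\Cov G^i_n=\Cov S^i_n+O(1)$ and
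$$\PP\big(\max_{n\in J_i}|S_n^i-G_n^i|>Cl_i\big)\le e^{-2l_i}.$$
Let $M^i$ be the martingale attached to these sums. Put $m'=m_{i-1}+\lceil12\,l_i\rceil$ and
$$Y^i=(M^i_{\max(n,m')}-M^i_{m'})_{n\in J_i}.$$
The vector $Y^i$ is $\cP_{m_i}$-measurable and $|Y^i-S^i|_\infty\le Cl_i$. By \eqref{future} and Lemma \ref{mix}, for every test function $F$,
$$\|E_{m_{i-1}}F(Y^i)-\mu(F(Y^i))\|_\infty\le C\rho^{12\,l_i}\le Ce^{-2l_i}.$$
Hence, for each atom $A\in\cP_{m_{i-1}}$, the conditional law of $Y^i$ on $A$ can be coupled with the law of $G^i$ so that $|Y^i-G^i|_\infty>Cl_i$ has probability at most $Ce^{-2l_i}$.

Given $x\in\T$, we draw $G^i$ from this coupling, conditionally on $A\ni x$ and on $Y^i(x)$, using a new independent uniform variable for each $i$. The conditional law of $G^i$, given $\cP_{m_{i-1}}$ and the earlier uniform variables, is then its unconditional law. So the $G^i$ are independent, and $G_n=G_{m_{i-1}}+h_iG_n^i$, $n\in J_i$, defines a Gaussian walk. By the Borel--Cantelli lemma and \eqref{epochs}, $S_n-G_n=O(e_n)$ a.s. Finally, \eqref{add} gives, for $n\in J_i$,
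\[\|\Cov G_n-\Cov S_n\|\le C\sum_{j\le i}h_j^2\le CH_ne_n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A real Gaussian walk can be written $G_n=\zeta(\tau_n)$, with $\tau_n=\E G_n^2$. We only have to replace $\tau_n$ by $\sigma_n^2$.

1) Normalize $H_N=1$ and use Proposition \ref{finite} with $d=\kappa=1$. The times $\tau_n$ and $\sigma_n^2$ differ by at most $C$ and lie in $[0,\sigma_N^2+C]$. Covering this interval by overlapping intervals of bounded length, we get
$$\E\exp\big(\max_{n\le N}|\zeta(\tau_n)-\zeta(\sigma_n^2)|\big)\le C(1+\sigma_N^2).$$
We conclude by the inequalities of Cauchy--Schwarz and Jensen.

2) We use the preceding proof. If $(e_n)$ is bounded, both clocks are bounded and there is nothing to do. Otherwise, for $n\in J_i$, the times $\tau_n$ and $\sigma_n^2$ differ by at most $Ch_i^2l_i$ and lie in $[0,Ch_i^2e^{2l_i}]$. So both belong to one of $O(e^{2l_i})$ fixed intervals of length $2Ch_i^2l_i$. For a large $C'$, the oscillation of $\zeta$ on such an interval exceeds $C'h_il_i$ with probability at most $e^{-4l_i}$. The Borel--Cantelli lemma ends the proof.
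\end{proof}

\subsection{\bf Optimality of the rate and behaviour of the variance}

\

The following lower bound is an argument of Erd\H os--R\'enyi type \cite{ErRe70}.

\begin{prop}\label{lower}
Let $d=1$ and $\gamma>0$. Suppose that $\sigma_n^2\ge\gamma\, nH_n^2$ for infinitely many $n$. Then, for every coupling of $(S_n)$ with a standard Wiener process,
$$\limsup_n\frac{|S_n-\zeta(\sigma_n^2)|}{H_n\log n}\ge\frac\gamma{40}\quad\text{a.s.}$$
\end{prop}
\begin{proof}
Fix a large $n$ as in the hypothesis and normalize $H_n=1$. By Proposition \ref{mart}, we have $\sigma_k^2=\tau_k+O(1)$ for $k\le n$, where $0\le\tau_k-\tau_{k-1}\le C$. Let $w=\lfloor\frac\gamma{40}\log n\rfloor$. Among the windows $[jw,(j+1)w]\subset[0,n]$, there are at least $c\gamma n/w$ on which $\tau$ increases by $\gamma w/2$ or more. Keep every second one of these. The corresponding intervals $[\sigma^2_{jw},\sigma^2_{(j+1)w}]$ are disjoint and have length at least $\gamma w/4$.

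The increments of $\zeta$ on these intervals are independent. Each exceeds $3w$ with probability at least $e^{-20w/\gamma}\ge n^{-1/2}$. The increment of $(S_k)$ on a window is at most $w$. Hence
$$\PP\Big(\max_{k\le n}|S_k-\zeta(\sigma_k^2)|<w\Big)\le\exp(-c\sqrt n/\log n).$$
The result follows from the Borel--Cantelli lemma, since $H_n\log n$ increases to infinity.
\end{proof}

For bounded digits, $L_n\alpha$ converges modulo $1$ to $\theta=\sum_kb_k(q_{t_k}\alpha-p_{t_k})$. The next proposition shows that the only obstruction to diffusion is the equation
\begin{equation}\label{cob}
u\circ T-u=\varphi(\cdot+\theta)-\varphi\quad\text{a.e.},
\end{equation}
which is studied for step functions in \cite{CoMa}. We denote by $c_r(\varphi)$ the Fourier coefficients of $\varphi$.

\begin{prop}\label{dicho}
Let $d=1$ and let the digits be bounded. Then $(\sigma_n)$ either is bounded or tends to infinity, and the following are equivalent:

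(i) $(\sigma_n)$ is bounded;

(ii) $\sum_{r\ne0}|c_r(\varphi)|^2\,\|r\theta\|^2/\|r\alpha\|^2<\infty$, that is, \eqref{cob} has a solution in $L^2$;

(iii) \eqref{cob} has a measurable solution.
\end{prop}
\begin{proof}
We may assume \eqref{normal}. The alternative comes from $\sigma_n^2=s_n+O(1)$.

Under (i), $M_n$ converges in $L^2$ to a function $u$. Since $[S_n-M_n]\to0$ and $S_n\circ T-S_n=\varphi\circ T^{L_n}-\varphi$, this function solves \eqref{cob}. So (i) implies (ii), which implies (iii).

Suppose that $u$ is a real measurable solution and that $\sigma_n\to\infty$. Put $f_n=\exp(i(S_n-u)/\sigma_n)$. When $\sigma_n\ge1$, we have
$$[f_n]\le\|\varphi\circ T^{L_n}-\varphi(\cdot+\theta)\|_1\le C/q_n.$$
Lemma \ref{mix} gives $\|E_{n-r}f_n\|_\infty\le|\mu(f_n)|+C\rho^r$. By Theorem \ref{main}, $\mu(f_n)\to e^{-1/2}$. On the other hand, for fixed $r$, $f_n-\exp(iM_{n-r}/\sigma_n)$ tends to $0$ in $L^1$, so $\|E_{n-r}f_n\|_1\to1$. For large $r$ this is a contradiction.
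\end{proof}

When the partial quotients are large, the variance can be computed, as in \cite{CIL}, from the periodic functions $\widetilde\varphi_q(x)=\sum_{j<q}\varphi(x+j/q)$.

\begin{lem}\label{varper}
Let $b_k=1$ and $\varepsilon_k=1/a_{t_k+1}$. In any dimension, for $n\ge2$,
$$\Cov S_n-\Cov S_{n-1}=\Cov\widetilde\varphi_{q_{t_n}}+O\big(V(\varphi)^2(\varepsilon_{n-1}+\varepsilon_n)^{1/2}\big).$$
\end{lem}
\begin{proof}
Take $V(\varphi)=1$ and write $p/q=p_{t_n}/q_{t_n}$. The functions $\varphi_q$ and $\widetilde\varphi_q$ are bounded by $1$, and $\|\varphi_q-\widetilde\varphi_q\|_1\le\sum_{j<q}j|\alpha-p/q|\le\varepsilon_n$. So $\Cov X_n=\Cov\widetilde\varphi_q+O(\varepsilon_n)$. As $\widetilde\varphi_q$ is centered and $1/q$-periodic, we also have, for $k<n$,
$$\|\Cov(X_k,X_n)\|\le\varepsilon_n+V(X_k)/q\le\varepsilon_n+\varepsilon_{n-1}.$$
Take the geometric mean of this bound and of \eqref{cov}, and sum over $k$.
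\end{proof}

{\it Remark.} It follows that $\sigma_n^2=\sum_{k\le n}\|\widetilde\varphi_{q_{t_k}}\|_2^2+o(n)$ as soon as $a_{t_k+1}\to\infty$. With Theorem \ref{vect} for $d=1$, this recovers the conclusions of \cite[Theorem 2.1]{CIL}, the times $\tau_n=\E G_n^2$ being now deterministic. In every case covered by that theorem, $\sigma_n^2$ is of order $n$. By Proposition \ref{lower}, the error $O(\log n)$ in Theorem \ref{main} then cannot be replaced by $o(\log n)$.

\subsection{\bf Application to step functions}

\

In the two examples, $\alpha$ is arbitrary and $b_k=1$. By \eqref{cov}, there is an absolute constant $r_0$ such that, if $V(\varphi)\le2$ and $t_{k+1}-t_k\ge r_0$ for all $k$, then
\begin{equation}\label{sparse}
\sigma_n^2\ge\sum_{k\le n}\|\varphi_{q_{t_k}}\|_2^2-\frac n{24}.
\end{equation}

{\it Example 1.} Let $\varphi(x)=\{x\}-\frac12$. By a theorem of Petersen \cite{Pe73}, the series in Proposition \ref{dicho} converges if and only if $\theta\in\Z\alpha+\Z$. So $\sigma_n\to\infty$ exactly when $\theta\notin\Z\alpha+\Z$.

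Modulo $1$, $\varphi_q(x)$ is $qx$ plus a constant, hence $\|\varphi_q\|_2^2\ge\frac1{12}$. For $t_k=r_0k$, \eqref{sparse} gives $\sigma_n^2\ge n/24$. Thus the rate of Theorem \ref{main} is optimal for every irrational $\alpha$.

\vskip 2mm
{\it Example 2.} Let $\varphi=1_{[0,\beta[}-\beta$. The values of $\varphi_q$ lie in $\Z-q\beta$, so $\|\varphi_q\|_2\ge\|q\beta\|$. Fix $(t_k)$ with gaps at least $r_0$. By Weyl's theorem, $(q_{t_k}\beta)$ is equidistributed modulo $1$ for a.e.\ $\beta$. For these $\beta$, \eqref{sparse} gives $\liminf\sigma_n^2/n\ge\frac1{24}$, and the best error in the ASIP is exactly of order $\log n$.

\subsection{\bf Application to the billiard with rectangular obstacles}

\

Consider the billiard in the plane with $\Z^2$-periodic $a\times b$ rectangular obstacles, $a+b\le1$, in the direction $\pi/4$. Put $\alpha=a/(a+b)$. According to \cite[Section 2.3]{CIL}, the cell reached after $2L$ collisions is the ergodic sum $\Psi_L$, over the rotation by $\alpha$, of
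$$\Psi=\big(1_{I_1}-1_{I_1+\frac12},\ 1_{I_2}-1_{I_2+\frac12}\big),\qquad I_1=[\tfrac{1-\alpha}2,\tfrac12[,\quad I_2=[0,\tfrac{1-\alpha}2[.$$
For a.e.\ $\alpha$ there is a sequence $(t_k)$ such that
\begin{equation}\label{parity}
q_{t_k}\text{ is odd},\qquad p_{t_k}\equiv k\ (\mathrm{mod}\ 2),\qquad \sum_k 1/a_{t_k+1}<\infty
\end{equation}
\cite[Lemma 2.4]{CIL}. A two-dimensional CLT is proved in \cite[Theorem 2.5]{CIL}, and the remarks which follow it raise the question of the approximation by a planar Brownian motion.

\begin{cor}
Assume \eqref{parity} and let $L_n=q_{t_1}+\dots+q_{t_n}$. Then $(\Psi_{L_n})$ can be coupled with a standard planar Wiener process $\zeta$ so that $\Psi_{L_n}=2^{-1/2}\zeta(n)+O(\log n)$ a.s.
\end{cor}
\begin{proof}
Let $p/q=p_{t_k}/q_{t_k}$. Since $q$ is odd, the $l$-th coordinate of $\widetilde\Psi_q(x)$ is $(1_J-1_{J+\frac12})(qx)$, where $J$ is an arc of length $\{q\mu(I_l)\}$. Its variance is $2\|q\mu(I_l)\|$. Now $q\mu(I_1)$ and $q\mu(I_2)$ are within $\varepsilon_k$ of $p/2$ and $(q-p)/2$. So, up to $O(\varepsilon_k^{1/2})$, $\Cov\widetilde\Psi_q$ is $\mathrm{diag}(1,0)$ for odd $k$ and $\mathrm{diag}(0,1)$ for even $k$. By Lemma \ref{varper},
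$$\Cov S_n=A_n+O(1),\qquad A_n=\sum_{k\le n}(\tfrac12\Id+B_k),$$
where the $B_k$ are symmetric and $\sum\|B_k\|^2<\infty$. Changing finitely many of them, we may assume that $\|B_k\|\le\frac14$. By \eqref{add}, Condition \eqref{balance} holds. Theorem \ref{vect} gives a Gaussian walk with $S_n=G_n+O(\log n)$ a.s.\ and $\Cov G_n=A_n+O(\log n)$.

The Gaussian walk $G'_n=\sum_{k\le n}(\frac12\Id+B_k)^{1/2}(\zeta(k)-\zeta(k-1))$ has covariance $A_n$, and $G_n'-2^{-1/2}\zeta(n)$ converges a.s. It remains to couple $G$ with $G'$. Let $n_1=1$ and $n_{j+1}=n_j+\lceil K\log(2+n_j)\rceil$. For large $K$,
$$\Cov G_{n_1}\le A_{n_2}\le\Cov G_{n_3}\le A_{n_4}\le\dots$$
Take a Gaussian walk with these successive covariances. Its odd terms have the law of $(G_{n_{2j-1}})$ and its even terms that of $(G'_{n_{2j}})$, so we can glue $G$ and $G'$ to it. Then $G_n-G'_n$ is a sum of three centered Gaussian vectors with covariances $O(\log n)$. By the Borel--Cantelli lemma it is $O(\log n)$ a.s.
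\end{proof}

\section{\bf Appendix}

The notation of this section is independent of the rotation.

\subsection{\bf Smooth variables with prescribed low frequencies}

\

Fix $d$, $\delta>0$ and $K_0>0$. Let $\cA(v)$ be the class of the holomorphic functions $\psi$ on $\{z\in\C^d:|z|<\delta\}$ which are real at real points and satisfy
$$|\psi|\le K_0v,\qquad \psi(0)=0,\qquad\nabla\psi(0)=0,\qquad \Sigma:=\nabla^2\psi(0)\ge v\,\Id.$$
In Lemmas \ref{smooth} and \ref{flow}, the constants depend only on $d,\delta,K_0$, and $v$ is larger than such a constant. The function $e^{\psi(it)}$ need not be a characteristic function, but the saddle point method shows that it is very close to one.

\begin{lem}\label{smooth}
There is a constant $\delta_1\in\,]0,\delta[$ such that, to each $\psi\in\cA(v)$, one can attach a random vector $\omega$ with a density and with $|\omega|\le v$, having the following properties.

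a) For $|t|\le\delta_1$, $\E\, e^{it\cdot\omega}=e^{\psi(it)}+O(e^{-cv})$. At every $y$ where it is positive, the density of $\omega$ is at most
$$(2\pi)^{-d}\int_{|t|\le\delta_1}e^{\psi(it)-it\cdot y}\,dt+Ce^{-cv}.$$

b) There are a bounded real symmetric matrix $\Delta$ and a vector $r$, both functions of $\omega$, such that for every $g\in C^1(\R^d)$
\begin{equation}\label{stein}
\E[(\omega-r)\,g(\omega)]=\E[(\Sigma+\Delta)\nabla g(\omega)],
\end{equation}
and such that $\E|r|+\|\E\Delta\|\le Ce^{-cv}$ and $\E\exp(c\|\Delta\|^2/v)\le2$.
\end{lem}

\begin{proof}
By Cauchy's estimates, we can choose $\delta_1\le\min(1,\delta/6)$ so that $\|\nabla^2\psi(z)-\Sigma\|\le Cv|z|\le v/2$ for $|z|\le3\delta_1$. For real $h,t$ with $|h|\le\delta_1$ and $|t|\le2\delta_1$, Taylor's formula gives
\begin{equation}\label{taylor}
\frac v4|h|^2\le\psi(h)\le Cv|h|^2,\qquad \operatorname{Re}\psi(h+it)\le\psi(h)-\frac v4|t|^2.
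\end{equation}
Let $\cI(y)=\max_{|h|\le\delta_1}(h\cdot y-\psi(h))$, and let $h_y$ be the maximizer. By \eqref{taylor},
\begin{equation}\label{rate}
c\min(|y|^2/v,\,v)\le\cI(y)\le|y|^2/v,\qquad |h_y|\le4|y|/v.
\end{equation}
Put $B(z)=\int_0^1\nabla^2\psi(sz)\,ds-\Sigma$. This matrix is symmetric, $\nabla\psi(z)=(\Sigma+B(z))z$, and $\|B(z)\|\le Cv|z|$.

Fix a smooth even function $\chi:\R^d\to[0,1]$, equal to $1$ for $|t|\le\delta_1$ and to $0$ for $|t|\ge2\delta_1$. For $a=1$ or $a=B$, define
$$J_a(h,y)=(2\pi)^{-d}\int\chi(t)\,a(h+it)\,e^{\psi(h+it)-(h+it)\cdot y}\,dt,\qquad p_a(y)=J_a(0,y).$$
These quantities are real, by the symmetry $t\mapsto-t$. By the Cauchy--Riemann equations and an integration by parts, $\nabla_hJ_a$ is the same integral with $i\nabla\chi$ in place of $\chi$. On the segment $[0,h_y]$ we have $\psi(h)-h\cdot y\le0$, by convexity. So, with $c_1=\delta_1^2/4$, \eqref{taylor} gives
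\begin{equation}\label{shift}
p_a(y)=J_a(h_y,y)+O(ve^{-c_1v})\qquad(y\in\R^d).
\end{equation}

{\it The region $|y|\ge\delta_1v/10$.} Here \eqref{taylor}, \eqref{rate} and \eqref{shift} give $\|p_a(y)\|\le Ce^{-cv}$. Repeated integration by parts in $t$ gives $\|p_a(y)\|\le Cv^C(1+|y|)^{-2d-2}$. Taking the geometric mean, we obtain
\begin{equation}\label{tail}
\int_{|y|\ge\delta_1v/10}\|p_a(y)\|\,dy\le Ce^{-cv}.
\end{equation}

{\it The region $|y|\le\delta_1v/5$.} Here $\cI(y)\le c_1v/2$ and $|h_y|<\delta_1$, so $\nabla\psi(h_y)=y$. The exponent in $J_a(h_y,y)$ equals
$$-\cI(y)-\tfrac12\,t\cdot\nabla^2\psi(h_y)t+O(v|t|^3).$$
With or without the last term, its real part is at most $-\cI(y)-v|t|^2/4$. Dropping that term thus changes $J_1$ by $O(v^{-(d+1)/2}e^{-\cI(y)})$, and leaves a Gaussian integral. For $J_B$ we use $\|B(h_y+it)\|\le C(|y|+v|t|)$. With \eqref{shift}, we obtain
\begin{equation}\label{saddle}
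c\le v^{d/2}e^{\cI(y)}p_1(y)\le C,\qquad \|p_B(y)\|\le C(|y|+\sqrt v)\,p_1(y).
\end{equation}

Put $\chi_1(y)=\chi(10y/v)$. By \eqref{saddle}, $\chi_1p_1\ge0$. We let $\omega$ have density proportional to $\chi_1p_1$, and we set $\Delta=p_B(\omega)/p_1(\omega)$. Fourier inversion gives
$$\int p_1(y)e^{it\cdot y}dy=\chi(t)e^{\psi(it)},\qquad \int p_B(y)\,dy=B(0)=0.$$
By \eqref{tail}, it follows that $\int\chi_1p_1=1+O(e^{-cv})$, that $\|\E\Delta\|\le Ce^{-cv}$, and that the first assertion of a) holds. The second one holds because the frequencies $|t|\ge\delta_1$ contribute $O(e^{-c_1v})$ to $p_1$. The exponential moment of $\|\Delta\|^2/v$ follows from \eqref{saddle} and \eqref{rate}.

Finally, let $\Pi=p_1\Sigma+p_B$. An integration by parts in $t$ and the identity $\nabla\psi(it)=(\Sigma+B(it))\,it$ give $y\,p_1+\dv\Pi=O(e^{-c_1v})$, the error coming from $\nabla\chi$. Define $r$ on $\{\chi_1>0\}$ by
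$$r\,\chi_1p_1=y\,\chi_1p_1+\dv(\chi_1\Pi)=\chi_1\,(y\,p_1+\dv\Pi)+\Pi\,\nabla\chi_1.$$
This identity holds on all of $\R^d$, since $\nabla\chi_1$ vanishes wherever $\chi_1$ does. Integrating it against $g$ gives \eqref{stein}, and \eqref{tail} gives $\E|r|\le Ce^{-cv}$.
\end{proof}

\subsection{\bf Gaussian approximation of their partial sums}

\begin{lem}\label{flow}
Let $\omega_1,\dots,\omega_m$ be independent vectors attached by Lemma \ref{smooth} to functions of $\cA(v)$ with Hessians $\Sigma_1,\dots,\Sigma_m$ at $0$. They can be coupled with independent vectors $Z_j$ of law $\cN(0,\Sigma_j)$ so that
$$\PP\Big(\max_{k\le m}\Big|\sum_{j\le k}(\omega_j-Z_j)\Big|>4v\Big)\le Cm^Ce^{-cv}.$$
\end{lem}

\begin{proof}
After adding independent copies of $\omega_1$, we may assume that $m=2^R$ with $R\ge1$. For $y\in(\R^d)^m$, let $\|y\|_*=\max_k|\sum_{j\le k}y_j|$. Write $\omega=(\omega_j)$ and $r=(r_j)$. At first, let $Z=(Z_j)$ be independent of $\omega$, and put $Z'=(\Sigma_j^{-1}Z_j)_j$.

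\vskip 2mm
{\it Step 1: a matrix with prescribed symmetric part.} For $j\le m$ and $0\le s\le R$, let $\pi_s^j\in\R^m$ be the uniform probability vector on the dyadic interval of length $2^s$ of $\{1,\dots,m\}$ which contains $j$. Put
$$K^j=\pi_R^j(\pi_R^j)^\top+\sum_{s<R}(\pi_s^j-\pi_{s+1}^j)(\pi_s^j+\pi_{s+1}^j)^\top,\qquad \mathbf K=\sum_jK^j\otimes\Delta_j.$$
The symmetric part of $K^j$ telescopes to $\pi_0^j(\pi_0^j)^\top$. Hence the symmetric part of $\mathbf K$ is the block diagonal matrix with blocks $\Delta_j$. We claim that
\begin{equation}\label{velocity}
\E\,(\|\mathbf KZ'\|_*-v)_+\le Cm^Ce^{-cv}.
\end{equation}

Fix $k$. The $k$-th partial sum of $\mathbf KZ'$ is $\sum_{j,l}a_{jl}\Delta_jZ'_l$, where $a_{jl}=\sum_{i\le k}K^j_{il}$. The first term of $K^j$ contributes at most $1/m$ to $|a_{jl}|$. The term of index $s$ contributes at most $2^{1-s}$, and it contributes nothing unless $j,k,l$ lie in the same dyadic interval of length $2^{s+1}$. Therefore
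$$|a_{jl}|\le\frac C{1+|j-k|+|l-k|}.$$
By Hilbert's inequality, the matrix $a$ has operator norm at most $C$. Also $\sum a_{jl}^2\le C\log m$.

Each coordinate of the partial sum is a sum of $d$ terms of the form $\sum a_{jl}\,\varepsilon_j\,g_l$, where $\varepsilon_j$ is an entry of $v^{-1/2}\Delta_j$ and $g_l$ is a coordinate of $v^{1/2}Z'_l$. The variables $\varepsilon_j,g_l$ are all independent, and the $g_l$ are centered Gaussian with variance at most $1$. By Lemma \ref{smooth} b), centering the $\varepsilon_j$ changes the term by $O(m\,e^{-cv})$ in $L^1$, and the centered variables satisfy $\E\, e^{\lambda\varepsilon_j}\le e^{C\lambda^2}$ for all real $\lambda$. For a small constant $\lambda$ we then get, by diagonalizing the quadratic form $|ag|^2$,
$$\E\exp\Big(\pm\lambda\sum a_{jl}\,\varepsilon_j\,g_l\Big)\le\E\exp(C\lambda^2|ag|^2)\le\exp\Big(2C\lambda^2\sum a_{jl}^2\Big)\le m^{C'}.$$
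Summing over $k$ and over the coordinates, we obtain \eqref{velocity}.

\vskip 2mm
{\it Step 2: the flow.} For $0<\vartheta\le\pi/2$, let $Y_\vartheta=\cos\vartheta\ \omega+\sin\vartheta\ Z$. Let $f$ be smooth with compact support. By \eqref{stein} and Gaussian integration by parts,
\begin{align*}
\frac d{d\vartheta}\E f(Y_\vartheta)&=-\sin\vartheta\ \E[r\cdot\nabla f(Y_\vartheta)]-\sin\vartheta\cos\vartheta\ \E\sum_j\tr\big(\Delta_j\nabla^2_{jj}f(Y_\vartheta)\big)\\
&=-\E\big[(\sin\vartheta\ r+\cos\vartheta\ \mathbf KZ')\cdot\nabla f(Y_\vartheta)\big].
\end{align*}
For the second equality, we used $\E[\mathbf KZ'\cdot\nabla f(Y_\vartheta)]=\sin\vartheta\ \E\tr(\mathbf K\nabla^2f(Y_\vartheta))$, and the fact that this trace depends only on the symmetric part of $\mathbf K$.

The laws of the $Y_\vartheta$ thus solve the continuity equation for the vector field
$$w_\vartheta(y)=-\E[\sin\vartheta\ r+\cos\vartheta\ \mathbf KZ'\mid Y_\vartheta=y].$$
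This field is a quotient of Gaussian convolutions. It is smooth in $(\vartheta,y)$, because $\omega$ and $\mathbf K$ are bounded and $r$ is integrable. Moreover $\int\E|w_\vartheta(Y_\vartheta)|\,d\vartheta<\infty$. By \cite[Proposition 8.1.8]{AGS}, if a weakly continuous curve of probability measures solves the continuity equation for a locally Lipschitz field with this integrability, then almost every trajectory of the field is global and the flow transports the measures. So, for any $\vartheta_0>0$, there is a random solution $(\widetilde Y_\vartheta)_{\vartheta_0\le\vartheta\le\pi/2}$ of $y'=w_\vartheta(y)$ such that each $\widetilde Y_\vartheta$ has the law of $Y_\vartheta$.

By the conditional Jensen inequality and \eqref{velocity},
\begin{align*}
\E\,(\|\widetilde Y_{\pi/2}-\widetilde Y_{\vartheta_0}\|_*-2v)_+&\le\int_{\vartheta_0}^{\pi/2}\E\,(\|w_\vartheta(Y_\vartheta)\|_*-v)_+\,d\vartheta\\
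&\le2\,\E\|r\|_*+2\,\E\,(\|\mathbf KZ'\|_*-v)_+\le Cm^Ce^{-cv}.
\end{align*}
The vector $\widetilde Y_{\pi/2}$ has the law of $Z$. Choose $\vartheta_0$ so small that $\E\|Y_{\vartheta_0}-\omega\|_*\le e^{-v}$, glue the two couplings, and apply Markov's inequality.
\end{proof}

\subsection{\bf From a family of couplings to a single one}

\begin{lem}\label{single}
Let $M$ and $G$ be random elements of $(\R^d)^N$. Assume that $M$ takes finitely many values and that $G$ is centered Gaussian, with $\E|G_n|^2\le\sigma^2$ for all $n$, where $\sigma\ge2$. Let $K\ge1$. Suppose that for each $u\ge\log\sigma$ there is a coupling with $\PP(|M-G|_\infty>Ku)\le e^{-u}$. Then there is a coupling with
$$\E\exp\big(|M-G|_\infty/(8K)\big)\le\sigma.$$
\end{lem}

\begin{proof}
Let $A^s$ denote the closed $s$-neighbourhood of a closed set $A$, and let $\Phi$ be the standard normal distribution function. The vector $G$ is the image of a standard Gaussian vector by a linear map of norm at most $\sigma$. So the Gaussian isoperimetric inequality \cite{Bo75} gives
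\begin{equation}\label{iso}
\Phi^{-1}(\PP(G\in A^1))\ge\Phi^{-1}(\PP(G\in A))+1/\sigma.
\end{equation}
For $0<p<1$, put $\bar p=\min(p,1-p)$, $u=\log(4\sigma/\bar p)$ and $s(p)=Ku+1$. If $\PP(M\in A)\ge p$, the hypothesis gives $\PP(G\in A^{Ku})\ge p-\bar p/(4\sigma)$. Since $(\Phi^{-1})'(t)\le2/\min(t,1-t)$, the function $\Phi^{-1}$ increases by at most $1/\sigma$ between $p-\bar p/(4\sigma)$ and $p$. By \eqref{iso}, we conclude that
\begin{equation}\label{exact}
\PP(M\in A)\ge p\ \Longrightarrow\ \PP(G\in A^{s(p)})\ge p.
\end{equation}

By Kantorovich duality \cite[Theorem 5.10]{Vi09}, the minimum over all couplings of $\E\exp(|M-G|_\infty/(2K))$ is the supremum of $\E f(M)-\E g(G)$ over the bounded continuous functions such that $f(x)-g(y)\le\exp(|x-y|_\infty/(2K))$. For such a pair, let $f^*(p)=\sup\{t:\PP(f(M)\ge t)\ge p\}$, and define $g^*$ from $g(G)$ in the same way. Applying \eqref{exact} to $A=\{f\ge f^*(p)\}$, we get $f^*(p)-g^*(p)\le e^{s(p)/(2K)}$. Hence
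$$\E f(M)-\E g(G)=\int_0^1(f^*-g^*)\,dp\le e^{1/2}\int_0^1(4\sigma/\bar p)^{1/2}\,dp\le10\sqrt\sigma\le\sigma^4.$$
Jensen's inequality gives the result.
\end{proof}

\end{document}
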